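\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\MD}{\mathsf{D}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Anisotropic Christoffel--Minkowski Problem]{On the Anisotropic and Mixed Christoffel--Minkowski Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

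\begin{abstract}
We consider the problem of prescribing the mixed area measure of $k$ copies of a convex body in $\R^{n+1}$ and $n-k$ given strongly convex bodies. It includes the prescription of any elementary symmetric function of the anisotropic principal radii. For every $k$ and arbitrary reference bodies of class $C^{2,\alpha}$, we show that a positive $C^\alpha$ density forces the support function of a solution to be $C^{2,\alpha}$. We then prove existence, and strong convexity for smoother data, under a condition along great circles. This condition is void for $k=n$ and is that of Guan and Ma when the reference bodies are balls.
\end{abstract}

\maketitle

\section{Introduction}

The Christoffel--Minkowski problem asks for a closed convex hypersurface in $\R^{n+1}$ for which the $k$-th elementary symmetric function $\sigma_k$ of the principal radii is a given function $f$ of the normal. For $k=n$ this is the Minkowski problem. Its smooth solution is due to Nirenberg, Pogorelov and Cheng--Yau \cite{CY}, and the optimal regularity for H\"older data to Caffarelli \cite{Ca1,Ca2}. For $k<n$ the obvious necessary condition $\int xf=0$ is no longer sufficient. Guan and Ma \cite{GM} found that it suffices to add the convexity of the $1$-homogeneous extension of $f^{-1/k}$; see also \cite{STW,BIS}.

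In relative geometry the unit sphere is replaced by the Wulff shape of a Minkowski norm. Xia \cite{X} solved the case $k=n$ in this setting, for smooth norms and data of class $C^2$. The anisotropic Gauss--Kronecker curvature is the quotient of the Euclidean curvatures of the hypersurface and of the Wulff shape, so this case can also be reduced to the classical one. No such reduction is available for $k<n$. The anisotropic problem is then a special case of the Minkowski problem for mixed area measures, posed in \cite[\S5.3]{HYZ}. That problem has been treated for bodies of revolution by Brauner--Hofst\"atter--Ortega-Moreno \cite{BHO} and Mussnig--Ulivelli \cite{MU}. Without symmetry, the closest work we know is that of Colesanti--Focardi--Guan--Salani \cite{CFGS}, who gave sufficient conditions in the linear case $k=1$.

Here we treat all $k$, without symmetry. Let $n\ge2$ and $1\le k\le n$. Fix convex bodies $W_1,\dots,W_{n-k}\subset\R^{n+1}$ whose support functions are $C^2$ and satisfy
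\[
A_a:=\nabla^2h_{W_a}+h_{W_a}I>0\quad\text{on }\Sn .
\]
For a compact convex set $K$, let $S_K=S(K[k],W_1,\dots,W_{n-k},\cdot)$ be the mixed area measure. Given a positive function $f$ satisfying the necessary condition
\begin{equation}\label{closing}
\int_{\Sn}xf(x)\,d\sigma=0,
\end{equation}
we look for $K$ with
\begin{equation}\label{problem}
S_K=f\,d\sigma .
\end{equation}
If $h=h_K$ is $C^2$ and $\MD$ is the mixed discriminant, this reads
\begin{equation}\label{pde}
\MD\big((\nabla^2h+hI)[k],A_1,\dots,A_{n-k}\big)=f\quad\text{on }\Sn .
\end{equation}

For $y\ne0$, $x=y/|y|$, and a quadratic form $H\ge0$ on $\R^{n+1}$ which vanishes at $y$, put
\[
\cG(y,H)=\frac{|y|^k}{f(x)}\,\MD\big(H|_{x^\perp}[k],A_1(x),\dots,A_{n-k}(x)\big).
\]
Then $\cG$ is nondecreasing in $H$, $\cG(sy,H/s)=\cG(y,H)$ for $s>0$, and \eqref{pde} says $\cG(y,D^2h(y))=1$. The parallel sum of two nonnegative forms is $(H_0:H_1)(z)=\min_{z_0+z_1=z}(H_0(z_0)+H_1(z_1))$. For positive definite forms it equals $(H_0^{-1}+H_1^{-1})^{-1}$.

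\begin{definition}
The data $(W_1,\dots,W_{n-k},f)$ satisfy condition {\rm(C)} if
\[
\cG(y_0+y_1,H_0:H_1)\le\max\{\cG(y_0,H_0),\cG(y_1,H_1)\}
\]
whenever $y_0,y_1$ are linearly independent and $H_0,H_1\ge0$ both vanish on the plane spanned by $y_0,y_1$.
\end{definition}

This condition always holds for $k=n$, and for balls it is exactly the condition of Guan and Ma. Proposition \ref{criteria} proves this, makes (C) explicit for $k=n-1$, and gives a differential criterion for general $k$. Our main result is as follows.

\begin{theorem}\label{main}
Let $0<\alpha<1$ and $h_{W_a}\in C^{2,\alpha}(\Sn)$ with $A_a>0$. Let $f\in C^\alpha(\Sn)$ be positive and satisfy \eqref{closing}.
\begin{itemize}
\item[(i)] Every compact convex solution $K$ of \eqref{problem} has interior points, and $h_K\in C^{2,\alpha}(\Sn)$. It is unique up to translations. If $0\in K$, then
\[
\|h_K\|_{C^{2,\alpha}(\Sn)}\le C,
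\]
where $C$ depends only on $n,\alpha$, upper bounds for $\|f\|_{C^\alpha}$ and $\|h_{W_a}\|_{C^{2,\alpha}}$, and positive lower bounds for $f$ and $A_a$. If $f\in C^{m,\alpha}$ and $h_{W_a}\in C^{m+2,\alpha}$, then $h_K\in C^{m+2,\alpha}$.
\item[(ii)] If {\rm(C)} holds, then \eqref{problem} has a solution.
\item[(iii)] If {\rm(C)} holds, $f\in C^{1,1}$ and $h_{W_a}\in C^{3,1}$, then the solution is strongly convex, that is, $\nabla^2h_K+h_KI>0$.
\end{itemize}
\end{theorem}

Taking all reference bodies equal gives the anisotropic problem.

\begin{corollary}\label{wulff}
Let $W$ be the unit ball of a smooth, uniformly elliptic Minkowski norm, $\bar\nu$ the Euclidean normal of $\partial W$, and $A=\nabla^2h_W+h_WI$. Let $\varphi\in C^m(\partial W)$, $m\ge2$, be positive with $\int_{\partial W}\varphi\bar\nu\,d\mathcal H^n=0$. Suppose that {\rm(C)} holds for $W_a=W$ and $f=\binom nk^{-1}(\varphi\circ Dh_W)\det A$. Then there is a closed strongly convex hypersurface, of class $C^{m+1,\alpha}$ for all $\alpha<1$ and unique up to translations, such that $\sigma_k$ of its anisotropic principal radii equals $\varphi$ as a function of the anisotropic normal.
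\end{corollary}

For $k=n$ this is \cite[Theorem 1.1]{X}.

\begin{remark}\rm
Some cases of Theorem \ref{main} are known. The case $k=n$ is due to Minkowski and Caffarelli, part (i) for $k=1$ is linear theory, and uniqueness is classical. For balls and smooth $f$, parts (ii) and (iii) are in \cite{GM,STW}. As far as we know, the theorem is new for $1<k<n$ and general reference bodies, even when these all coincide. Part (i) does not assume (C), and its exponent is plainly optimal. Condition (C) does restrict the bodies as well as $f$, and we do not claim that it is necessary. For $n=2$, $k=1$ it is the great circle inequality of \cite{CFGS}, and we remove their further assumption that $1/f$ be convex. For $n\ge3$, $k=1$ their hypothesis has a different form, and we do not claim to contain it.
\end{remark}

Let us describe the difficulties. For balls, the $C^2$ estimate for \eqref{pde} comes from the curvature of the sphere. For other bodies the derivatives of $A_a$ contribute terms of the same order and of no definite sign. When the $W_a$ differ, the operator is in general not a symmetric function of eigenvalues, so the Pogorelov estimate of Chou--Wang \cite{CW} does not apply. With H\"older data the equation cannot be differentiated at all. For the Euclidean equation $\sigma_k(D^2u)=f$, Schauder theory has been developed very recently. We refer to Zhou--Zhu \cite{ZZ1} for convex solutions with $k=2$, and to Lyu \cite{Ly1,Ly2} for $3\le k<n$, both globally and, under additional assumptions on $u$, in the interior. Zhou--Zhu \cite{ZZ2} also used sections and Savin's theorem to study entire convex solutions. Our local result, Theorem \ref{local}, allows variable coefficients and uses no orthogonal invariance.

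To prove it we cut the sections of the solution by balls, chosen so that the $n-k+1$ longest axes are comparable. Barriers modelled on those of Caffarelli \cite{Ca1} and Mooney \cite{Mo} show that these sets normalize the equation within a compact family. We then bound the second differences of all blow-up limits at once. This step combines the theorems of Alexandrov and Savin, as in Shankar--Yuan \cite{SY}, with a Monge--Amp\`ere barrier in the manner of Caffarelli--Guti\'errez \cite{CG}.

For existence, the method of continuity would require a path of data satisfying both (C) and \eqref{closing}. We avoid it by minimizing Minkowski's functional over convex bodies. For $k<n$ a minimizer only satisfies a variational inequality. We localize this inequality to the normal cones, following the sweeping idea of Rochet--Chon\'e \cite{RC}, and show that (C) forces equality on each cone. Condition (C) itself is a version, restricted to degenerate directions, of the inverse convexity conditions of Alvarez--Lasry--Lions \cite{ALL} and Bian--Guan \cite{BG1,BG2}. Part (iii) is a constant rank theorem in the spirit of \cite{GM,BG1}.

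Section 2 collects facts on mixed measures and hyperbolic polynomials. In Section 3 we discuss condition (C) and put \eqref{problem} in local form. Section 4 contains the a priori estimates. Existence and strong convexity are proved in Section 5.

\medskip
\noindent\textbf{Notation:} $[k]$ indicates $k$ repeated arguments, and $\MD(U[n])=\det U$. Support functions are extended $1$-homogeneously. Symmetric matrices are identified with quadratic forms. $B_r$ is the open ball of radius $r$ about $0$ in $\R^n$. Repeated indices are summed.

\section{Mixed measures and hyperbolic polynomials}

We refer to \cite{Sch} for mixed volumes and mixed area measures. For convex functions $u_1,\dots,u_n$ on an open convex subset of $\R^n$, let $\MA(u_1,\dots,u_n)$ be the polarization of the Monge--Amp\`ere measure. It is a locally determined nonnegative measure, additive and positively homogeneous in each argument. It is weakly continuous under locally uniform convergence, and equals $\MD(D^2u_1,\dots,D^2u_n)\,dx$ for $C^2$ functions.

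Given $e\in\Sn$, the \emph{chart at $e$} is $y=e+x$ with $x\in e^\perp=\R^n$. In it we write
\begin{gather*}
u(x)=h_K(y),\qquad w_a(x)=h_{W_a}(y),\qquad f_e(x)=|y|^{-n-2}f(y/|y|),\\
P_x(U)=f_e(x)^{-1}\,\MD\big(U[k],D^2w_1(x),\dots,D^2w_{n-k}(x)\big).
\end{gather*}
The orthogonal projection $e^\perp\to y^\perp$ has determinant $1/|y|$. Hence
\begin{equation}\label{GP}
\cG(y,H)=P_x(H|_{e^\perp}).
\end{equation}
By the same computation for smooth bodies, and by approximation in general, radial projection identifies $\MA(u[k],w_1,\dots,w_{n-k})$ with $|y|^{-1}S_K$. Since $d\sigma=|y|^{-n-1}dx$, equation \eqref{problem} becomes
\begin{equation}\label{chart}
\MA(u[k],w_1,\dots,w_{n-k})=f_e\,dx .
\end{equation}

We call a homogeneous polynomial $P$ of degree $k$ on the symmetric $n\times n$ matrices \emph{hyperbolic} if it is positive on positive definite matrices and $s\mapsto P(U+sI)$ has only real roots for every $U$. Put
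\[
\Gamma(P)=\{U:P(U+sI)>0\text{ for all }s\ge0\}.
\]
We use the following results of G\aa rding \cite{Ga}. The set $\Gamma(P)$ is an open convex cone, and $P^{1/k}$ is concave on its closure. In particular $P(U+V)\ge P(V)$ for $U,V\in\overline{\Gamma(P)}$. The matrix $I$ can be replaced by any element of $\Gamma(P)$, so these notions are covariant under $U\mapsto T^tUT$ for invertible $T$. Derivatives of $P$ in positive definite directions are hyperbolic. Starting from the determinant, we see that each $P_x$ is hyperbolic.

By monotonicity of $\MD$, for $x$ in a bounded set there is $\Lambda$ such that $P=P_x$ satisfies
\begin{equation}\label{comp}
\Lambda^{-1}\sigma_k(U)\le P(U)\le\Lambda\sigma_k(U)\qquad\text{for }U\ge0 .
\end{equation}
Rescaling will lead to a larger class. Let $\cP_\Lambda$ consist of the hyperbolic $P$ with
\[
\Lambda^{-1}\sum_{j=k}^n\det U_{\{1,\dots,k-1,j\}}\le P(U)\le\Lambda\sigma_k(U)\qquad\text{for }U\ge0,
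\]
where the subscripts select principal submatrices. The upper bound controls the coefficients of $P$, and real-rootedness passes to limits. So $\cP_\Lambda$ is compact.

\begin{lemma}\label{alg}
There is $\eps_0=\eps_0(n,\Lambda)\in(0,1)$ such that for all $P\in\cP_\Lambda$:
\begin{itemize}
\item[(a)] $P(I+H)\ge\Lambda^{-1}\tr H$ for $H\ge0$;
\item[(b)] $DP(U)$ is positive definite for $U\in\Gamma(P)$;
\item[(c)] the matrix $J=\diag(I_k,-\eps_0I_{n-k})$ satisfies $J-\eps_0I\in\Gamma(P)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows by applying $\det(I+H')\ge\tr H'$ to the submatrices above. For (b), take $\eps>0$ with $U-\eps I\in\Gamma(P)$. For $\xi\neq0$, part (a) gives $P(U+s\,\xi\otimes\xi)\ge P(\eps I+s\,\xi\otimes\xi)\to\infty$ as $s\to\infty$. The $k$-th root of the left side is concave in $s\ge0$, so its derivative at $0$ is positive. For (c), let $J_0=\diag(I_k,0)$ and $s\ge0$. Then $P(J_0+sI)\ge\Lambda^{-1}(1+s)^k$, and adding a matrix $Y$ with $|Y|\le1$ changes this value by at most $C|Y|(1+s)^{k-1}$.
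\end{proof}

Let $\cF_P(U)$ be the unique $s$ with $U-sI\in\Gamma(P)$ and $P(U-sI)=1$. It is defined for all symmetric $U$, is smooth in $(P,U)$, and is concave and nondecreasing in $U$. By Lemma \ref{alg}(b) it is uniformly elliptic on bounded sets of matrices, uniformly for $P\in\cP_\Lambda$. We need the following facts about viscosity solutions of $\cF_P(D^2v)=0$.

\begin{itemize}
\item[(V1)] (\cite{HL}) The comparison principle holds on bounded open sets. The Dirichlet problem in a ball is solvable for continuous boundary data. A semiconvex function is a subsolution if and only if $\cF_P(D^2v)\ge0$ almost everywhere.
\item[(V2)] (Savin \cite{Sa}) Given $M>0$ and $\beta\in(0,1)$, there are $\eps_1,C>0$, depending also on $n,\Lambda$, with the following property. Let $P\in\cP_\Lambda$, and let $q$ be a quadratic polynomial with $|D^2q|\le M$ and $\cF_P(D^2q)=0$. If $v$ is a solution in $B_1$ and $|v-q|\le\eps\le\eps_1$, then $\|v-q\|_{C^{2,\beta}(B_{1/4})}\le C\eps$.
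\end{itemize}
In (V2), Savin's theorem gives a uniform $C^{2,\beta}$ bound in $B_{1/2}$. The factor $\eps$ then comes from Schauder's estimate for the linear equation satisfied by $v-q$.

\section{Formulation of the problem}

We first show how (C) can be checked. Dots denote covariant derivatives along a great circle parametrized by arc length.

\begin{proposition}\label{criteria}
\
\begin{itemize}
\item[(a)] If $k=n$, then {\rm(C)} always holds.
\item[(b)] If $k<n$ and the $W_a$ are unit balls, then {\rm(C)} holds if and only if the $1$-homogeneous extension of $f^{-1/k}$ is convex.
\item[(c)] If $k=n-1$, then {\rm(C)} holds if and only if on every great circle the function $\phi=\big((\ddot h_{W_1}+h_{W_1})/f\big)^{1/k}$ satisfies $\ddot\phi+\phi\ge0$ in the sense of distributions.
\item[(d)] Let $h_{W_a}\in C^4$, $f\in C^2$, $\gamma>0$ and $c\in\R$. Put $q=k+(n-k)\gamma$ and $\phi=f^{-1/q}$. Then {\rm(C)} holds if, on every great circle and for every $a$,
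\[
\ddot A_a+cA_a\ge(1+\gamma^{-1})\dot A_aA_a^{-1}\dot A_a,\qquad
q\ddot\phi+\big(k-(n-k)c\big)\phi\ge0 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
The forms in (C) have rank at most $n-1$, which gives (a). Let $\Pi$ be the plane spanned by $y_0,y_1$. By approximation from above we may assume that $H_i=0\oplus V_i^{-1}$ with $V_i>0$ on $\Pi^\perp$. Then $H_0:H_1=0\oplus(V_0+V_1)^{-1}$.

In cases (b) and (c), for $y\in\Pi$ the number $\cG(y,0\oplus V^{-1})^{1/k}$ is a constant multiple of $\Phi(y)/\varsigma(V)$. Here $\Phi$ is the $1$-homogeneous extension of $f^{-1/k}$, respectively of $\phi$, and
\[
\varsigma(V)=\sigma_k(V^{-1})^{-1/k}=\big(\sigma_{n-1}(V)/\sigma_{n-1-k}(V)\big)^{1/k}.
\]
It is well known that $\varsigma$ is concave, hence superadditive. So subadditivity of $\Phi$ on each plane implies (C). For the converse, take for $V_i$ the multiple of the identity with $\varsigma(V_i)=\Phi(y_i)$.

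For (d), let $V$ be the linear map on $\Pi$ with $V(y_i)=V_i$. On the arc of $\Sn$ between the directions of $y_0$ and $y_1$ we have $V>0$ and $\ddot V=-V$. In a parallel frame put $M_i=0\oplus V^{-1}$ for $i\le k$, $M_{k+a}=A_a$, and $p=\MD(M_1,\dots,M_n)$. We may assume $k<n$, so $p>0$. We must show that $p/f$ attains its maximum at an endpoint.

We use a tensor product computation of the kind found in \cite{An}. If $\omega\in(\R^n)^{\otimes n}$ is a unit alternating tensor, then $p=\langle\omega,(M_1\otimes\dots\otimes M_n)\omega\rangle$. Write $\dot M_i=M_i^{1/2}Y_iM_i^{1/2}$ and $\ddot M_i=M_i^{1/2}Z_iM_i^{1/2}$ with $Y_i,Z_i$ symmetric. For $i\le k$ we can take $Z_i=2Y_i^2+I$. For $i>k$ the hypothesis says $Z_i\ge(1+\gamma^{-1})Y_i^2-cI$. Let $Y_i,Z_i$ act on the $i$-th factor, and let $\langle\cdot\rangle$ be the expectation in the unit vector $p^{-1/2}(\bigotimes_i M_i^{1/2})\omega$. Then
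\[
\dot p/p=\Big\langle\sum_iY_i\Big\rangle,\qquad
\ddot p/p=\Big\langle\Big(\sum_iY_i\Big)^2\Big\rangle+\sum_i\langle Z_i-Y_i^2\rangle .
\]
With $c'=k-(n-k)c$, the Cauchy--Schwarz inequality gives
\[
(\log p)''\ge c'+\sum_{i\le k}\langle Y_i\rangle^2+\gamma^{-1}\sum_{i>k}\langle Y_i\rangle^2\ge c'+\frac{((\log p)')^2}{q}.
\]
The hypothesis on $\phi$ says $(\log f)''\le c'+((\log f)')^2/q$. Hence $z=\log(p/f)$ satisfies $\ddot z\ge b\dot z$ with $b$ continuous, and the maximum principle applies.
\end{proof}

Next we replace \eqref{chart} by inequalities with constant coefficients.

\begin{definition}
Let $u$ be convex, $P$ hyperbolic and $0<b_1\le b_2$. We write $b_1\le P(D^2u)\le b_2$ if $b_1^{-1/k}u$ is a viscosity subsolution and $b_2^{-1/k}u$ a viscosity supersolution of $\cF_P=0$. Equivalently, $P(D^2\psi)\ge b_1$ where a $C^2$ function $\psi$ touches $u$ from above, and $P(D^2\psi)\le b_2$ where $\psi$ touches $u$ from below and $D^2\psi\in\Gamma(P)$.

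For $\lambda\ge0$, we call $u$ a $\lambda$-solution for a family $(P_x)_{x\in\Omega}$ if, for every fixed $x\in\Omega$ and $r>0$,
\[
\exp(-\lambda r^\alpha)\le P_x(D^2u)\le\exp(\lambda r^\alpha)\quad\text{in }\Omega\cap B_r(x).
\]
\end{definition}

\begin{proposition}\label{reduction}
Let $K$ solve \eqref{problem}, with data as in Theorem \ref{main}. On every bounded open convex subset $\Omega$ of a chart, $u$ is a $\lambda$-solution for the family $(P_x)$ of Section 2. The constants $\lambda$, and $\Lambda$ in \eqref{comp}, depend only on $\Omega$ and the bounds listed in Theorem \ref{main}{\rm(i)}. Moreover, $K$ has interior points.
\end{proposition}

\begin{proof}
Fix $x$ and put $P=P_x$. Let $q_a$ be a quadratic polynomial with Hessian $D^2w_a(x)$, and let $\nu=f_e(x)^{-1}\MA(u[k],q_1,\dots,q_{n-k})$. The functions $\exp(Cr^\alpha)w_a-q_a$ and $\exp(Cr^\alpha)q_a-w_a$ are convex in $\Omega\cap B_r(x)$. Additivity and positivity of $\MA$, together with \eqref{chart}, give $b_1\,dx\le\nu\le b_2\,dx$ on this set, with $b_2=b_1^{-1}=\exp(\lambda r^\alpha)$.

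We pass to viscosity inequalities by the usual argument for Hessian measures. Suppose the upper inequality fails. Then some quadratic polynomial $\psi$ with $D^2\psi\in\Gamma(P)$ and $P(D^2\psi)>b_2$ touches $u$ strictly from below in a small ball. Let $u_\eps$ be mollifications of $u$ and $z=\psi+\delta-u_\eps$. For small $\delta,\eps>0$, the function $z^+$ has compact support in the ball. The matrix
\[
N=\int_0^1DP\big(sD^2\psi+(1-s)D^2u_\eps\big)\,ds
\]
is nonnegative. It is divergence free, by polarization of the same property of the cofactor matrix of a Hessian. Therefore
\[
\int z^+\big(P(D^2\psi)-P(D^2u_\eps)\big)=\int z^+\operatorname{div}(NDz)\le0 .
\]
Letting $\eps\to0$ contradicts $\nu\le b_2\,dx$. The lower inequality follows in the same way, with $\psi$ convex and $z=u_\eps+\delta-\psi$.

Finally, suppose that after a translation $K\subset e^\perp$. In the chart at $e$ the function $u$ is $1$-homogeneous, so $\nu(B_r)=r^{n-k}\nu(B_1)$. This is impossible, because $\nu$ is comparable to Lebesgue measure on $B_1$.
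\end{proof}

\section{A priori estimates}

A \emph{contact set} of a convex function is the set where it agrees with one of its supporting affine functions. The main step is the following local result.

\begin{theorem}\label{local}
Let $\Omega\subset\R^n$ be bounded, open and convex. Let $u$ be a convex $\lambda$-solution for a family of hyperbolic polynomials satisfying \eqref{comp}. If all contact sets of $u$ have dimension at most $n-k$, then $u\in C^{2,\alpha}_{\rm loc}(\Omega)$.
\end{theorem}

\subsection{Estimates for truncated sections}

In this subsection $u\ge0$ is convex on $B_{r_0}$, where $0<r_0\le\infty$, and $u(0)=0$. We assume that
\begin{equation}\label{twosided}
\Lambda^{-1}\le P(D^2u)\le\Lambda\quad\text{in }\{u<1\}
\end{equation}
for one hyperbolic $P$ satisfying \eqref{comp}. For $0<t\le1$ and $0<r<r_0$, put
\[
Z(t,r)=\{u<t\}\cap B_r .
\]
Define $\tau(t,r)$ by letting $r\tau(t,r)$ be the supremum of the radii of the $(n-k+1)$-dimensional discs contained in $Z(t,r)$. For $r<r'$, convexity gives
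\begin{equation}\label{nest}
Z(t,r)\subset Z(t,r')\subset(r'/r)Z(t,r).
\end{equation}
So $\tau$ is continuous and nonincreasing in $r$. It is nondecreasing in $t$, and equals $1$ for small $r$.

By John's lemma there is an open ellipsoid $E$ centred at $0$ such that $Z(t,r)$ lies in $E$ and contains a translate of $\frac1{2n}E$. Let $a_1\le\dots\le a_n$ be its semiaxes, and $O$ the orthogonal matrix of their directions. The largest $(n-k+1)$-disc in $E$ has radius $a_k$, so $r\tau\le a_k\le2nr\tau$. We associate to $Z(t,r)$ the objects
\begin{gather*}
T=O\diag(a_1,\dots,a_{k-1},a_k,\dots,a_k),\qquad \kappa=t\,(a_1\cdots a_k)^{-2/k},\\
P^T(U)=(a_1\cdots a_k)^2\,P(T^{-t}UT^{-1}).
\end{gather*}
Since $\sigma_k$ is the sum of the principal $k$-minors, \eqref{comp} implies $P^T\in\cP_\Lambda$.

Write $x=(x',x'')\in\R^k\times\R^{n-k}$ and $R=r/a_k$, so that $1/(2n\tau)\le R\le1/\tau$. On $\tilde Z=T^{-1}Z(t,r)$ the function $\tilde u(x)=u(Tx)/t$ satisfies $\Lambda^{-1}\le\kappa^kP^T(D^2\tilde u)\le\Lambda$. Furthermore,
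\begin{equation}\label{shape}
\begin{gathered}
\tilde Z\subset\{|x'|<1,\ |x''|<R\},\qquad \|T\|=r/R,\\
\text{and each }x\in\partial\tilde Z\text{ satisfies }\tilde u(x)=1\text{ or }|Tx|=r .
\end{gathered}
\end{equation}
We fix $\eta=\sqrt{\eps_0}/(16n)$, and note that $J(x)=(1+\eps_0)|x'|^2-\eps_0|x|^2$.

\begin{lemma}\label{balance}
Suppose $0<\eta'\le\tau(t,r)\le\eta$. Then there are $c,C>0$, depending only on $n,\Lambda,\eta'$, such that $c\le\kappa\le C$ and
\[
Z(t/4,r/2)+cTB_1\subset Z(t,r)\subset CTB_1 .
\]
\end{lemma}

\begin{proof}
The last inclusion follows from \eqref{shape}. The set $\tilde Z$ contains a ball $B_{1/(2n)}(z)$, and $\tilde u-8n^2|x-z|^2$ has an interior maximum in this ball. Hence $\kappa^kP^T(16n^2I)\ge\Lambda^{-1}$, and $\kappa\ge c$.

Fix $y\in T^{-1}Z(t/4,r/2)$ and a unit vector $\xi$. Put
\[
s(x)=\sup_{z\in\tilde Z}\xi\cdot(z-x),\qquad \beta=\frac1{2k},\qquad b(x)=s(x)^\beta(|x|^2-C_1).
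\]
Then $0<s\le C$ in $\tilde Z$, and
\[
D^2b=2s^\beta I-2\beta s^{\beta-1}(\xi\otimes x+x\otimes\xi)+\beta(1-\beta)s^{\beta-2}(C_1-|x|^2)\,\xi\otimes\xi .
\]
For large $C_1$ we get $b\le0$ and $D^2b\ge s^\beta(I+s^{-2}\xi\otimes\xi)$ in $\tilde Z$. By Lemma \ref{alg}(a), $P^T(D^2b)\ge\Lambda^{-1}s^{-3/2}\ge c$. Consider
\[
\psi(x)=\frac12+\frac1{16}J(x-y)+\frac{C_2}{\kappa}\,b(x).
\]
By Lemma \ref{alg}(c), $D^2\psi\in\Gamma(P^T)$, and $\kappa^kP^T(D^2\psi)>\Lambda$ if $C_2$ is large. So $\tilde u-\psi$ has no local minimum in $\tilde Z$.

On $\partial\tilde Z$ we have $J(x-y)\le4$, so $\psi\le3/4$. If moreover $|Tx|=r$, then $|x-y|\ge R/2\ge4/\sqrt{\eps_0}$. In that case $J(x-y)\le8-16$, and $\psi\le0$. By \eqref{shape}, $\psi\le\tilde u$ on $\partial\tilde Z$, and hence in $\tilde Z$. Evaluating at $y$ gives
\[
s(y)^\beta\ge c\kappa .
\]
Taking $y=0$ shows $\kappa\le C$. Since $\kappa\ge c$ and $\xi$ is arbitrary, we also get $B_c(y)\subset\tilde Z$.
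\end{proof}

Let $r(t)$ be the least $r$ with $\tau(t,r)=\eta$, when there is one, and put $Z_t=Z(t,r(t))$. If $r(t)$ exists, then for $t'\le t$ so does $r(t')$, and $r(t')\le r(t)$.

\begin{lemma}\label{scales}
Suppose that $r(t)$ exists and $2r(t)<r_0$.
\begin{itemize}
\item[(a)] There is $\vartheta=\vartheta(n,\Lambda)<1$ with $r(t/4)\le\vartheta r(t)$ and $Z_{t/4}\subset\vartheta Z_t$.
\item[(b)] $\delta Z_t\subset Z_{\delta t}$ for $0<\delta\le1$.
\item[(c)] For $0<\eta'<\eta$ there is $M=M(n,\Lambda,\eta')$ with the following property. If $Mr(t)<r_0$, then some $r$ satisfies $\tau(t,r)=\eta'$ and $Z_t\subset Z(t,r)\subset MZ_t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{nest}, $\eta/2\le\tau(t,2r(t))\le\eta$. Lemma \ref{balance} gives $(1+c/C)Z(t/4,r(t))\subset\{u<t\}$. With $\vartheta=(1+c/C)^{-1}$ we obtain $Z(t/4,\vartheta r(t))\subset\vartheta Z_t$. Thus $\tau(t/4,\vartheta r(t))\le\eta$, and both claims follow.

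(b) By convexity, $\delta Z(t,r)\subset Z(\delta t,\delta r)$. Hence $\tau(\delta t,\delta r)>\eta$ for $r<r(t)$. So $r(\delta t)\ge\delta r(t)$, which gives the inclusion.

(c) Let $M\ge1$ and suppose $\tau(t,Mr(t))\ge\eta'$. By Lemma \ref{balance}, $\{u<t\}$ contains an $(n-k+1)$-disc centred at $0$ of radius $\rho=c\eta'Mr(t)$, with $c$ independent of $M$. Then $\tau(t,\rho)=1$, so $\rho<r(t)$. This fails for large $M$. For such $M$, the claim follows from the continuity of $\tau$ and \eqref{nest}.
\end{proof}

\subsection{$C^{2,\alpha}$ estimate near a quadratic polynomial}

The next lemma follows from Savin's theorem by Caffarelli's iteration. For related statements see \cite{LZ,Fa}.

\begin{lemma}\label{stable}
Let $u_j$ be convex $\lambda$-solutions in a fixed neighbourhood of $z$, for families in $\cP_\Lambda$, with $\lambda,\Lambda$ fixed. Suppose that $u_j\to v$ uniformly and that $v$ has a second order Taylor expansion at $z$. Then for large $j$ the $u_j$ are bounded in $C^{2,\alpha}$ on a fixed neighbourhood of $z$.
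\end{lemma}

\begin{proof}
Subtract the tangent plane of $v$ at $z$, and replace $u_j$ by $s^{-2}u_j(z+s\,\cdot)$ with $s$ small. It then suffices to bound in $C^{2,\alpha}(B_{1/2})$ a $\lambda$-solution $u$ on $B_2$ with $\lambda\le\eps_*$ and $|u-q_0|\le\eps_*$. Here $q_0$ is a fixed quadratic form and $\eps_*$ is as small as we wish.

Fix a point of $B_1$, move it to the origin, and let $P$ be its polynomial. Let $\bar u$ solve $\cF_P(D^2\bar u)=0$ in $B_1$ with $\bar u=u$ on $\partial B_1$. Comparison with $\exp(\pm\lambda/k)u$ gives
\begin{equation}\label{approx}
|u-\bar u|\le C\lambda\sup_{B_1}|u| .
\end{equation}
In particular $|\bar u-q_0|\le C\eps_*$. Touching $\bar u$ with $q_0\pm C\eps_*|x|^2+\text{const}$ shows $|\cF_P(D^2q_0)|\le C\eps_*$. After adding a multiple of $|x|^2$ to $q_0$, we have $\cF_P(D^2q_0)=0$ and $|u-q_0|\le C\eps_*$.

Fix $\beta\in(\alpha,1)$. Suppose in general that $\eps$ is small, $\lambda\le c_0\eps$, and $|u-q|\le\eps$ in $B_1$, where $q$ is quadratic, $\cF_P(D^2q)=0$ and $|D^2q-D^2q_0|\le1$. Subtracting the affine part of $q$ and using \eqref{approx}, we get $|u-\bar u|\le Cc_0\eps\le\eps$. Let $q'$ be the second order Taylor polynomial of $\bar u$ at $0$. By (V2), $\cF_P(D^2q')=0$, the coefficients of $q'-q$ are at most $C\eps$, and
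\[
|u-q'|\le C\eps\rho^{2+\beta}+Cc_0\eps\le\eps\rho^{2+\alpha}\quad\text{in }B_\rho,
\]
provided first $\rho$ and then $c_0$ are fixed small.

The functions $\rho^{-2}u(\rho\,\cdot)$ and $\rho^{-2}q'(\rho\,\cdot)$ satisfy the same hypotheses, with $\eps$ and $\lambda$ multiplied by $\rho^\alpha$. We start with $\eps$ a large fixed multiple of $\eps_*$ and iterate. The total change of the Hessians is at most $C\eps\le1$, so the iteration never stops. In the limit we obtain a quadratic polynomial $q_\infty$ with bounded coefficients and $|u-q_\infty|\le C|x|^{2+\alpha}$. The point of $B_1$ was arbitrary, so the $C^{2,\alpha}$ bound follows.
\end{proof}

\subsection{$C^{1,1}$ estimate for blow-up limits}

Let $u$ be as in Theorem \ref{local}. Fix $x_0\in\Omega$ and $r_0$ with $B_{3r_0}(x_0)\subset\Omega$. For $x\in B_{r_0}(x_0)$ and $p\in\partial u(x)$, put
\[
u_{x,p}(y)=u(x+y)-u(x)-p\cdot y .
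\]
After enlarging $\Lambda$, Section 4.1 applies to $u_{x,p}$ and $P_x$. We attach the indices $x,p$ to its objects when needed.

We claim that $r_{x,p}(t)$ exists for $(x,t)$ near $(x_0,0)$ and tends to $0$ as $(x,t)\to(x_0,0)$, uniformly in $p$. Indeed, let $x_j\to x_0$, $p_j\to p$, $t_j\to0$, and fix $r<r_0$. The sets $Z_{x_j,p_j}(t_j,r)$ accumulate only on $\{u_{x_0,p}=0\}$, which has dimension at most $n-k$. Hence $\tau_{x_j,p_j}(t_j,r)\to0$, and the claim follows.

By Lemma \ref{balance}, a fixed multiple $\bar T$ of the matrix $T$ of $Z_t$ satisfies
\begin{equation}\label{Tbar}
\bar TB_2\subset Z_t\subset C_3\bar TB_1 .
\end{equation}
Define
\[
u_{x,p,t}(z)=t^{-1}u_{x,p}(\bar Tz),\qquad P_{x,p,t}(U)=P_x(t\,\bar T^{-t}U\bar T^{-1}).
\]
Then $0\le u_{x,p,t}\le1$ on $B_2$. This function is a $\lambda\|\bar T\|^\alpha$-solution for the transformed family, whose member at $z=0$ is $P_{x,p,t}$. Since $c\le\kappa\le C$, the family lies in a fixed class $\cP_{\Lambda'}$. Also $\|\bar T\|\to0$ as $(x,t)\to(x_0,0)$.

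Let $\cK$ be the set of all limits $(v,P)$ of the pairs $(u_{x,p,t},P_{x,p,t})$ along sequences $(x,t)\to(x_0,0)$, the convergence being locally uniform in $B_2$. This set is nonempty and compact. For $(v,P)\in\cK$, the function $v$ is convex, $0=v(0)\le v\le1$, and $\cF_P(D^2v)=0$ in $B_2$. Write
\[
\Delta_\xi v(z)=v(z+\xi)+v(z-\xi)-2v(z),
\]
and for $0<s\le1$ put $\omega(s)=\sup\{\Delta_\xi v(0):(v,P)\in\cK,\ |\xi|\le s\}$.

\begin{lemma}\label{recentre}
There is $L\ge2$ such that $\Delta_\xi v(z)\le\omega(L|\xi|)$ for all $(v,P)\in\cK$, $|z|\le1$ and $0<|\xi|\le1/L$.
\end{lemma}

\begin{proof}
Let $(x,p,t)$ run through a sequence defining $v$. Put $\hat x=x+\bar Tz$, take $\hat p\in\partial u(\hat x)$, and let $\hat T$ be the matrix in \eqref{Tbar} for $(\hat x,\hat p,t)$. The function $u_{x,p,t}$ is $2$-Lipschitz on $B_{3/2}$, so $u_{\hat x,\hat p}<t$ on $\bar TB_{1/4}$. With $\rho=\|\bar T\|/4$, this ellipsoid lies in $B_\rho$ and contains an $(n-k+1)$-disc of radius $\rho$. Hence $r_{\hat x,\hat p}(t)>\rho$, and \eqref{Tbar} gives $\bar TB_{1/4}\subset C_3\hat TB_1$. Therefore
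\[
\Delta_\xi u_{x,p,t}(z)=\Delta_{\hat\xi}u_{\hat x,\hat p,t}(0),\qquad \hat\xi=\hat T^{-1}\bar T\xi,\quad|\hat\xi|\le4C_3|\xi| .
\]
Since $\hat x\to x_0$, a subsequence of the pairs belonging to $(\hat x,\hat p,t)$ converges to an element of $\cK$. Take $L=4C_3$.
\end{proof}

\begin{lemma}\label{barrier}
Let $0<\theta<1$ and $(v,P)\in\cK$. There are $\delta>0$, an open convex set $G$ with $0\in G\subset B_1$, and a quadratic polynomial $\psi$ with $D^2\psi\in\Gamma(P)$, such that
\[
v-\psi\ge0\text{ in }G,\qquad v-\psi\ge\delta\text{ on }\partial G,\qquad (v-\psi)(0)=\theta\delta .
\]
\end{lemma}

\begin{proof}
Choose $\eta'<\eta$ with $2-\eps_0(2n\eta')^{-2}\le1-1/\theta$. Take $M$ from Lemma \ref{scales}(c), choose $m$ with $MC_3\vartheta^m\le1$, and put $\delta=4^{-m}$.

Let $(x,p,t)$ be far out in a sequence defining $(v,P)$. By Lemma \ref{scales} there is $Z'=Z(\delta t,r)$ with $\tau(\delta t,r)=\eta'$ and
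\[
\delta\bar TB_2\subset Z_{\delta t}\subset Z'\subset MZ_{\delta t}\subset\bar TB_1 .
\]
Let $T'$ be the matrix of $Z'$, and $Y=T'^{-1}\bar T$. By these inclusions and Lemma \ref{balance}, $Y$ and $Y^{-1}$ are bounded along the sequence. Put
\[
G=\bar T^{-1}Z',\qquad \psi(z)=\theta\delta\,(J(Yz)-1).
\]
By \eqref{shape}, $\psi\le0$ on $\bar G$. At a point $z\in\partial G$, either $u_{x,p,t}(z)=\delta$, or $|Yz|\ge1/(2n\eta')$ and so $\psi(z)\le-\delta$. Thus the three required relations hold for $u_{x,p,t}$. Lemma \ref{alg}(c), applied to $P_x^{T'}$, gives $Y^t(J-\eps_0I)Y\in\Gamma(P_{x,p,t})$.

Pass to a subsequence along which $Y$ and $G$ converge. Since $B_{2\delta}\subset G\subset B_1$, the boundaries converge too, and the three relations persist. By continuity of roots, $Y^t(J-\eps_0I)Y\in\overline{\Gamma(P)}$ in the limit. The limit $Y$ is invertible, so $Y^tJY\in\Gamma(P)$.
\end{proof}

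\begin{lemma}\label{key}
For every $\theta\in(0,1)$ there is $C_\theta$ such that, for all $(v,P)\in\cK$ and $|\xi|\le1/2$,
\[
\Delta_\xi v(0)\le3\theta\max_{\bar B_1}\Delta_\xi v+C_\theta|\xi|^2 .
\]
\end{lemma}

\begin{proof}
Otherwise there are $(v_j,P_j)\to(v,P)$ in $\cK$ and vectors $\xi_j$ such that $d_j=\Delta_{\xi_j}v_j$ and $m_j=\max_{\bar B_1}d_j$ satisfy
\begin{equation}\label{contra}
d_j(0)>3\theta m_j+j|\xi_j|^2 .
\end{equation}
Then $m_j>0$ and $\xi_j\to0$. Take $\delta,G,\psi$ from Lemma \ref{barrier} for $(v,P)$.

Let $\mathcal R\subset B_2$ be the set where $v$ has a second order expansion. It has full measure by Alexandrov's theorem. By Lemma \ref{stable} it is open, and near any compact subset of $\mathcal R$ the $v_j$ are bounded in $C^2$ for large $j$. So $\Sigma=\bar G\setminus\mathcal R$ is a compact null set.

Choose $\eps>0$ with $D^2\psi-\eps I\in\Gamma(P)$. By Lemma \ref{alg}(a),
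\[
P(D^2\psi+H)\ge\eps^{k-1}\tr H/\Lambda'\qquad\text{for }H\ge0 .
\]
Hence there is $M_1$ such that $\cF_P(D^2\psi+H)>0$ whenever $H\ge0$ and $\det H\ge M_1$. Take a smooth positive function $g$ on $\bar B_2$ with $g\ge M_1$ on $\Sigma$ and with small integral. By \cite{CNS} there is a smooth convex $\zeta$ with $\det D^2\zeta=g$ in $B_2$ and $\zeta=-\theta\delta$ on $\partial B_2$. If $\int g$ is small enough, Alexandrov's maximum principle gives $-2\theta\delta\le\zeta\le-\theta\delta$.

Put $\Psi=\psi+\zeta$ and $\phi_j=v_j-\Psi$. There is an open set $\mathcal O\supset\Sigma$ such that, for large $j$, we have $\cF_{P_j}(D^2\Psi)>0$ in $\mathcal O$ and
\[
\phi_j\ge0\text{ in }G,\qquad\phi_j\ge\delta\text{ on }\partial G,\qquad\phi_j(0)\le3\theta\delta .
\]
Define $s\in(0,1)$ by $2s/(1-s)=m_j/\delta$, and consider
\[
\underline v=\tfrac{1-s}2\big(v_j(\cdot+\xi_j)+v_j(\cdot-\xi_j)\big)+s\Psi .
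\]
By (V1) and the concavity of $\cF_{P_j}$, this is a subsolution in $G\cap\mathcal O$. Moreover
\[
\underline v-v_j=\tfrac{1-s}2\big(d_j-m_j\phi_j/\delta\big).
\]
By comparison, the maximum of $d_j-m_j\phi_j/\delta$ over $\bar G$ is attained on $\partial G$ or on $\bar G\setminus\mathcal O$. On $\partial G$ this function is nonpositive. On the compact set $\bar G\setminus\mathcal O\subset\mathcal R$ it is at most $d_j\le C|\xi_j|^2$, with $C$ independent of $j$. Evaluating at $0$ gives $d_j(0)\le3\theta m_j+C|\xi_j|^2$, which contradicts \eqref{contra}.
\end{proof}

\noindent{\it Proof of Theorem \ref{local}:}
The constant $L$ does not depend on $\theta$, so we may take $3\theta L^2=1/2$. Lemmas \ref{recentre} and \ref{key} give
\[
\frac{\omega(s)}{s^2}\le\frac12\,\frac{\omega(Ls)}{(Ls)^2}+C_\theta\qquad\text{for }0<s\le1/L .
\]
Since $\omega\le2$, iteration yields $\omega(s)\le Cs^2$. By Lemma \ref{recentre} and convexity, $v\in C^{1,1}(B_1)$ for every $(v,P)\in\cK$.

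Replace $\cF_P$ by the infimum of its tangent planes at the points of a ball of matrices containing the range of $D^2v$. The new operator is concave and uniformly elliptic, and $v$ is still a solution. By the Evans--Krylov theorem \cite[Theorem 6.6]{CC}, $v\in C^2(B_1)$.

Now fix $p\in\partial u(x_0)$ and choose $t_j\to0$ such that $(u_{x_0,p,t_j},P_{x_0,p,t_j})$ converges to some $(v,P)\in\cK$. By Lemma \ref{stable}, $u_{x_0,p,t_j}$ is $C^{2,\alpha}$ near $0$ for large $j$. Hence $u$ is $C^{2,\alpha}$ near $x_0$.\qed

\subsection{The global estimate}

On the sphere, the assumption on contact sets holds automatically.

\begin{lemma}\label{cones}
If $K$ solves \eqref{problem}, with data as in Theorem \ref{main}, then every normal cone of $K$ has dimension at most $n-k+1$.
\end{lemma}

\begin{proof}
By Proposition \ref{reduction} we may assume that $0$ is an interior point of $K$. Let $X\in\partial K$, and use the chart at $e=X/|X|$. Every $y$ in the normal cone at $X$ satisfies $y\cdot X=h_K(y)\ge c|y|$. So the nonnegative convex function $u(x)-X\cdot(e+x)$ has a nonempty compact zero set $\Sigma$, whose dimension is one less than that of the cone. Its sublevel sets are therefore bounded.

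Move the origin of the chart to a relative interior point of $\Sigma$. By Proposition \ref{reduction}, Section 4.1 applies to this function, with $r_0=\infty$ and some $\Lambda$. Boundedness of the sublevel sets gives $\tau(1,r)\to0$ as $r\to\infty$, so $r(1)$ exists. By Lemma \ref{scales}(a), $r(4^{-m})\to0$. If $\dim\Sigma\ge n-k+1$, there would be $\rho>0$ with $\tau(t,\rho)=1$, hence $r(t)>\rho$, for all $t$. So $\dim\Sigma\le n-k$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}{\rm(i)}:}
In any chart, the contact sets of $u$ are slices of normal cones of $K$. Proposition \ref{reduction}, Lemma \ref{cones} and Theorem \ref{local} give $h_K\in C^{2,\alpha}$. The equation $P_x(D^2u)=1$ then holds classically and is elliptic by Lemma \ref{alg}(b). Higher regularity follows from Schauder theory.

Uniqueness is the Alexandrov--Fenchel--Jessen theorem in the form given in \cite[Section 8.1]{Sch}: for smooth reference bodies, meaning those with a unique supporting hyperplane at each boundary point, $S_K$ determines a convex body $K$ of dimension at least $k+1$ up to translations.

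For the estimate, let $V_i=V(K[i],\mathbb B[k+1-i],W_1,\dots,W_{n-k})$, where $\mathbb B$ is the unit ball. Then $(n+1)V_k=\int f\,d\sigma$. By \eqref{closing}, the integral $\int h_Kf\,d\sigma$ is translation invariant. Placing the origin at the midpoint of a diameter shows that, for every compact convex $K$,
\begin{equation}\label{coercive}
\int h_Kf\,d\sigma\ge c\diam K .
\end{equation}
For a solution, the left side is $(n+1)V_{k+1}$. The Alexandrov--Fenchel inequality $V_k^{k+1}\ge V_{k+1}^kV_0$ thus bounds $\diam K$.

Suppose that there are solutions $K_j\ni0$, for data obeying the same bounds, with $\|h_{K_j}\|_{C^{2,\alpha}}\to\infty$. Along a subsequence the functions $f$ converge uniformly, the $h_{W_a}$ converge in $C^2$, and $K_j\to K$. The limit data obey the same bounds, and $K$ solves the limit problem by weak continuity. So $h_K\in C^2$. Lemma \ref{stable} now bounds $h_{K_j}$ in $C^{2,\alpha}$ near each point of $\Sn$, a contradiction.\qed

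\section{Existence and proof of Theorem \ref{main}}

Put $d\mu=f\,d\sigma$. We minimize $\int h_K\,d\mu$ among compact convex sets with
\[
V(K[k+1],W_1,\dots,W_{n-k})=1 .
\]
A minimizer exists by \eqref{coercive} and Blaschke's selection theorem. Let $m>0$ be the minimum. Comparing $K$ with the normalized dilate of $K+sK'$ and differentiating at $s=0^+$, we get $\int h_{K'}\,d\mu\ge\frac m{n+1}\int h_{K'}\,dS_K$, with equality for $K'=K$. After a dilation of $K$, and with $h=h_K$, we therefore have
\begin{equation}\label{EL}
\int h_{K'}\,dS_K\le\int h_{K'}\,d\mu\ \text{ for all compact convex }K',\qquad\int h\,dS_K=\int h\,d\mu .
\end{equation}
We put the origin in the relative interior of $K$. Then $h\ge0$, and $h>0$ almost everywhere. Our aim is to show that (C) implies $S_K=\mu$.

Call a decomposition $y=y_1+\dots+y_{n+2}$ in $\R^{n+1}$ \emph{flat} if $h(y)=\sum_i h(y_i)$. In that case $\partial h(y)\subset\partial h(y_i)$ for each $i$.

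\begin{lemma}\label{sweep}
Let $\psi\ge0$ be a $1$-homogeneous Borel function, bounded on $\Sn$, with $\psi(y)\le\sum_i\psi(y_i)$ for all flat decompositions. Then $\int\psi\,dS_K\le\int\psi\,d\mu$.
\end{lemma}

\begin{proof}
Let $\phi$ be continuous, $1$-homogeneous and positive on $\Sn$. Let $\check\phi(y)$ be the minimum of $\sum\phi(y_i)$ over the flat decompositions of $y$. This function is lower semicontinuous. For $s>0$ put
\[
h_s(y)=\min\Big\{\sum_{i=1}^{n+2}(h+s\phi)(y_i):\ \sum_i y_i=y\Big\}.
\]
By Carath\'eodory's theorem $h_s$ is the convex envelope of $h+s\phi$. So it is a support function, and $h\le h_s\le h+s\phi$. A minimizing decomposition satisfies
\[
\sum\phi(y_i)\le\frac{h_s(y)-h(y)}s\le\phi(y),\qquad\sum h(y_i)\le h(y)+s\phi(y).
\]
As $s\to0$, such decompositions stay bounded and accumulate at flat ones. Hence $\liminf_{s\to0}(h_s-h)/s\ge\check\phi$. By \eqref{EL}, $\int(h_s-h)\,dS_K\le s\int\phi\,d\mu$. Fatou's lemma gives
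\begin{equation}\label{check}
\int\check\phi\,dS_K\le\int\phi\,d\mu .
\end{equation}

Given $\eps>0$, the Vitali--Carath\'eodory theorem provides a lower semicontinuous $\bar\psi\ge\psi+\eps$ on $\Sn$ with $\int\bar\psi\,d\mu\le\int\psi\,d\mu+C\eps$. Take continuous $\phi_j\ge\eps$ increasing to $\bar\psi$, and extend all these functions homogeneously. If $\ell=\lim\check\phi_j(y)$ is finite, the decompositions attaining $\check\phi_j(y)$ are bounded and subconverge to a flat decomposition $(y_i)$. It satisfies $\sum_i\phi_j(y_i)\le\ell$ for every $j$. Thus $\psi(y)\le\sum\bar\psi(y_i)\le\ell$. So $\lim\check\phi_j\ge\psi$ everywhere, and the lemma follows from \eqref{check} by monotone convergence and $\eps\to0$.
\end{proof}

Let $\mathcal A$ be the cone of points $y\ne0$ at which $h$ has a second order expansion. It has full measure. On $\mathcal A$ define the $0$-homogeneous function $g(y)=\cG(y,D^2h(y))$.

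\begin{lemma}\label{ac}
We have $S_K=g\mu$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of $y\ne0$ for which there are no $X,M$ with
\begin{equation}\label{upper}
h(y+z)\le h(y)+X\cdot z+M|z|^2\quad\text{for all }z .
\end{equation}
It is a Borel cone disjoint from $\mathcal A$. For a flat decomposition of $y$ we have $h(y+z)-h(y)\le h(y_i+z)-h(y_i)$. So if $y\in\mathcal B$, all nonzero $y_i$ lie in $\mathcal B$. Lemma \ref{sweep} applies to $\psi(y)=|y|\mathbf 1_{\mathcal B}(y)$, and gives $S_K(\mathcal B\cap\Sn)=0$.

Let $e\in\Sn\setminus\mathcal B$. In the chart at $e$, subtract from $u$ and the $w_a$ their tangent planes at $0$. By \eqref{upper}, the convex functions $\rho^{-2}u(\rho\,\cdot)$ and $\rho^{-2}w_a(\rho\,\cdot)$ stay locally bounded as $\rho\to0$. Hence $\rho^{-n}\MA(u[k],w_1,\dots,w_{n-k})(B_\rho)$ stays bounded. If $e\in\mathcal A$, these functions converge to quadratic forms, and this quantity tends to $g(e)f(e)|B_1|$. The singular part of a measure is carried by the points of infinite density. So $S_K$ is absolutely continuous, with density $gf$.
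\end{proof}

We shall use the following theorem of Caravenna and Daneri \cite{CD}. For a finite convex function $h$ on Euclidean space, let $N_X$ be the convex set of points where $h$ is differentiable with gradient $X$. Disintegrate Lebesgue measure on the unit ball along the map $Dh$, as $\int\lambda_X\,d\mathfrak m(X)$. Then for $\mathfrak m$-almost every $X$, the measure $\lambda_X$ is absolutely continuous with respect to the $(\dim N_X)$-dimensional Hausdorff measure on $N_X$.

\medskip
\noindent{\it Proof of Theorem \ref{main}{\rm(ii)}:}
Let $K'\ni0$ be compact and convex, and let $\mathcal E\subset\R^{n+1}$ be a Borel set. Put $\psi(y)=h_{K'}(y)$ if $h$ is not differentiable at $y$ or if $Dh(y)\in\mathcal E$. Put $\psi(y)=0$ otherwise. In a flat decomposition $\partial h(y)\subset\partial h(y_i)$, so if $y$ belongs to the first case then so does each $y_i$. Lemmas \ref{sweep} and \ref{ac} give
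\[
\int_{\{Dh\in\mathcal E\}}h_{K'}\,(g-1)f\,d\sigma\le0 .
\]
Extend $f$ $0$-homogeneously. The same inequality then holds for Lebesgue measure on the unit ball. Since $\mathcal E$ is arbitrary, for $\mathfrak m$-almost every $X$ we have $g\in L^1(\lambda_X)$, $\lambda_X$ is carried by $\mathcal A$, and
\begin{equation}\label{leaf}
\int h_{K'}\,(g-1)f\,d\lambda_X\le0 .
\end{equation}
This holds first for a countable dense family of sets $K'\ni0$, and then for all of them.

Fix such an $X$ for which the conclusion of Caravenna and Daneri also holds. The set $N_X$ is a convex cone not containing $0$. Let $E_X$ be its linear span. Let $C_X$ be the set of $y\in N_X$ for which there is a form $H\ge0$, vanishing on $E_X$, with
\begin{equation}\label{CX}
\cG(y,H)\le1,\qquad h(y+z)\le X\cdot(y+z)+\tfrac12H(z)+o(|z|^2).
\end{equation}

We claim that $C_X\cup\{0\}$ is a convex cone. It is invariant under dilations. Two linearly dependent points of $N_X$ are positive multiples of each other. So let $y_0,y_1\in C_X$ be independent, with forms $H_0,H_1$. The splitting $z=z_0+z_1$ which attains $(H_0:H_1)(z)$ can be chosen linear in $z$. From $h(y_0+y_1+z)\le h(y_0+z_0)+h(y_1+z_1)$ we get the second inequality in \eqref{CX} for $y_0+y_1$ and $H_0:H_1$. This form vanishes on $E_X$, and the first inequality follows from (C). The claim is proved.

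Let $y\in\mathcal A$ lie in the relative interior of $N_X$. Then $D^2h(y)$ vanishes on $E_X$, and any $H$ in \eqref{CX} satisfies $H\ge D^2h(y)$. So $y\in C_X$ if and only if $g(y)\le1$. The boundaries in $E_X$ of the convex sets $N_X$ and $C_X\cup\{0\}$ are $\lambda_X$-null. Hence, $\lambda_X$-almost everywhere, the function $\dist(\cdot,C_X\cup\{0\})$ is positive exactly where $g>1$. This function is sublinear and nonnegative, so it is an admissible $h_{K'}$ in \eqref{leaf}. It follows that $g\le1$ $\lambda_X$-almost everywhere.

Thus $g\le1$ almost everywhere on $\Sn$. By \eqref{EL}, $\int h(1-g)\,d\mu=0$. As $h>0$ almost everywhere, $g=1$ and $S_K=\mu$.\qed

\medskip
\noindent{\it Proof of Theorem \ref{main}{\rm(iii)}:}
Let $l\ge k$ be the minimal rank of $\nabla^2h+hI$, and suppose $l<n$. We show that the closed set where the rank equals $l$ is open. It is then all of $\Sn$. This is impossible by the area formula, since $Dh$ maps $\Sn$ onto $\partial K$, which has positive area.

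Work in the chart at a point $e$ of rank $l$. The coefficients of $P_x$ are $C^{1,1}$ in $x$. By part (i) and linear theory, $u\in C^3\cap W^{4,p}_{\rm loc}$ for all $p<\infty$. Split $\R^n=\R^l\times\R^{n-l}$ so that the second factor is the kernel of $D^2u(0)$. Near $0$ write
\[
D^2u=\begin{pmatrix}M&M'\\M'^t&M''\end{pmatrix},\qquad B=M''-M'^tM^{-1}M'\ge0 .
\]
Then $M\ge cI$ and $B(0)=0$, and we must show that $B=0$ near $0$. Let $N=DP_x(D^2u)>0$ and $\mathcal L=N^{ab}\partial_a\partial_b$. We write $\approx$ for equality up to $O(|B|+|DB|)$, where $|\cdot|$ is the Hilbert--Schmidt norm. We first prove
\begin{equation}\label{LB}
\mathcal LB\le C(|B|+|DB|)\,I\quad\text{almost everywhere near }0 .
\end{equation}

Fix a point $x$ at which $D^3u$ and the first derivatives of the coefficients are differentiable. With $M,M'$ frozen at $x$, put $\pi=(I,M^{-1}M'):\R^n\to\R^l$. Its kernel consists of the vectors $\zeta_\xi=(-M^{-1}M'\xi,\xi)$. Fix a unit vector $\xi$, and put $\zeta=\zeta_\xi$. Differentiating the definition of $B$ gives, at $x$,
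\begin{equation}\label{dB}
\partial_aB(\xi,\xi')=u_{a\zeta\zeta_{\xi'}},\qquad
\partial_{ab}B(\xi,\xi)=u_{ab\zeta\zeta}-2\sum_{i,j\le l}u_{a\zeta i}(M^{-1})_{ij}u_{b\zeta j}.
\end{equation}
With $Y=(u_{\zeta ij})_{i,j\le l}$ we therefore have $D^2u\approx\pi^tM\pi$ and $D^2u_\zeta\approx\pi^tY\pi$. For $\varrho\in\R$ and small $s$, set
\[
V(s)=(1+\varrho s)M^{-1}-sM^{-1}YM^{-1},\qquad\gamma_\varrho(s)=P_{x+s\zeta}\big(\pi^tV(s)^{-1}\pi\big).
\]

The function $\gamma_\varrho$ is quasiconvex. To see this, let $y_s=e+x+s\zeta$, and define a form on $\R^{n+1}$ by $H_s(z+be)=V(s)^{-1}(\pi(z-bx))$. Each $H_s$ vanishes on the plane containing the $y_s$, and $\gamma_\varrho(s)=\cG(y_s,H_s)$ by \eqref{GP}. Apply (C) to the pairs $(\beta_iy_{s_i},H_{s_i}/\beta_i)$, $i=0,1$, where $\beta_i>0$ and $\beta_0+\beta_1=1$. Since $V$ is affine, we get $\gamma_\varrho(\beta_0s_0+\beta_1s_1)\le\max_i\gamma_\varrho(s_i)$.

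For $\varrho=0$ we have $V(s)^{-1}=M+sY+s^2YM^{-1}Y+O(s^3)$. Compare $\gamma_0$ with the identity $P_{x+s\zeta}(D^2u(x+s\zeta))=1$ and its first two derivatives. This gives $\gamma_0(0)=1+O(|B|)$, $\gamma_0'(0)\approx0$, and, by \eqref{dB},
\[
\gamma_0''(0)\approx N^{ab}\big(2(\pi^tYM^{-1}Y\pi)_{ab}-u_{ab\zeta\zeta}\big)\approx-\mathcal LB(\xi,\xi).
\]
By homogeneity, $\gamma_\varrho'(0)=\gamma_0'(0)-k\varrho\gamma_0(0)$. This vanishes for some $\varrho\approx0$. For that $\varrho$, quasiconvexity gives $0\le\gamma_\varrho''(0)\approx\gamma_0''(0)$, which proves \eqref{LB}.

As in \cite{BG1}, we absorb $|DB|$ by using a concave function of $B$. Put $Q=\tr B-\frac12|B|$, so that $\frac12|B|\le Q\le\tr B$. Where $B\ne0$, write $\hat B=B/|B|$ and $\partial_aB=(\partial_a|B|)\hat B+E_a$, with $E_a$ orthogonal to $\hat B$. Then
\begin{align*}
\partial_aQ&=(\tr\hat B-\tfrac12)\,\partial_a|B|+\tr E_a,\\
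\mathcal LQ&=\langle I-\tfrac12\hat B,\mathcal LB\rangle-\frac{N^{ab}\langle E_a,E_b\rangle}{2|B|}.
\end{align*}
Since $\tr\hat B\ge1$, the first identity gives $|DB|\le C(|DQ|+|E|)$. Since $I-\frac12\hat B\ge0$, the second identity and \eqref{LB} give
\[
\mathcal LQ\le C(Q+|DQ|+|E|)-c|E|^2/|B|\le C'(Q+|DQ|)
\]
almost everywhere in $\{Q>0\}$.

If $Q$ does not vanish near $0$, there is a small ball in $\{Q>0\}$ with a zero $x_1$ of $Q$ on its boundary. Hopf's lemma, which holds for $W^{2,n}_{\rm loc}$ supersolutions, shows that $Q$ grows at least linearly along the inner normal at $x_1$. But $Q\le\tr B$, and $\tr B$ is a nonnegative $C^1$ function vanishing at $x_1$. So $Q=o(|x-x_1|)$, a contradiction.\qed

\medskip
\noindent{\it Proof of Corollary \ref{wulff}:}
At the point of $\partial K$ with Euclidean normal $x$, the anisotropic normal is $Dh_W(x)$. The anisotropic principal radii are the eigenvalues of $A^{-1}U$, where $U=\nabla^2h_K+h_KI$. Since
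\[
\MD(U[k],A[n-k])=\tbinom nk^{-1}\sigma_k(A^{-1}U)\det A,
\]
the problem is \eqref{pde} with the stated $f$. The change of variables $Dh_W:\Sn\to\partial W$ has Jacobian $\det A$, and turns the integral condition on $\varphi$ into \eqref{closing}. As $f\in C^m$, Theorem \ref{main} gives a solution $h_K\in C^{m+1,\alpha}$ with $U>0$, unique up to translations. The Gauss map of $\partial K$ is the inverse of the $C^{m,\alpha}$ diffeomorphism $Dh_K$. Hence $\partial K$ is of class $C^{m+1,\alpha}$.\qed

\end{document}
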